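# Progressive Refinement for Domination and Independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce an algorithmic scheme called *progressive refinement* and use it to determine the parameter dependence of Distance-$r$ Dominating Set and Distance-$r$ Independent Set on sparse graphs and their powers. Fabiański, Pilipczuk, Siebertz and Toruńczyk solved the first problem in time $2^{O(k\log k)}\|G\|$ on powers of nowhere dense classes and on map graphs, and the second in the same time on nowhere dense classes. We solve both in time $2^{o(k\log k)}+\mathrm{poly}(k)\|G\|$ on every semi-ladder-free monadically dependent class. The first term drops to $2^{O(k)}$ on powers of bounded expansion classes, and to $2^{O(\sqrt k)}$ on map graphs and powers of planar graphs. No root, map or decomposition is required. Under the Exponential Time Hypothesis, no fixed exponent in $o(k\log k)$ suffices for all nowhere dense classes, and the known $2^{O(k\log k)}$ bound for Dominating Set on biclique-free graphs is optimal.

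## 1 Introduction

A parameterized algorithm for a restricted graph class can be judged by the generality of the class, by its dependence on the input size, and by its dependence on the parameter. For first-order properties, generality is now well understood. Model checking is fixed-parameter tractable on nowhere dense classes [GKS] and, by a recent theorem, on all monadically dependent classes [DMT]. Such meta-theorems do not give sharp running times, which have to be sought problem by problem.

Two standard test cases are the following. Distance-$r$ Dominating Set asks for at most $k$ vertices whose balls of radius $r$ cover the graph. Distance-$r$ Independent Set asks for $k$ vertices at pairwise distance greater than $r$. Write $\|G\|$ for the number of vertices plus the number of edges of $G$. Fabiański, Pilipczuk, Siebertz and Toruńczyk [FPST] solved the domination problem in time $2^{O(k\log k)}\|G\|$ on powers of nowhere dense classes, on map graphs and, for $r=1$, on $K_{t,t}$-free graphs. For independence they obtained this bound on nowhere dense classes.

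Their method, progressive exploration, rests on the absence of long *semi-ladders*. Roughly, this property lets each solution vertex be identified in a bounded number of steps. But each step must guess which of the $k$ solution vertices it concerns, at a cost of $\log k$ bits. The later algorithms for semi-ladder-free inputs also take time $k^{O(k)}$ [Gui, CMR].

Progressive refinement performs many steps at once and does not label them. It finds a small set of test vertices on which $j$ steps can be made simultaneously, and guesses only the *multiset* of neighborhoods that the solution has in this set. If few neighborhoods are available, say $\rho j$, this costs $O(1+\log\rho)$ bits per step. The test vertices come from iterative compression in the case of domination, and from Haxell's theorem on independent transversals in the case of independence.

We prove the following for every fixed $r$.

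- On every semi-ladder-free monadically dependent class, both problems can be solved in time $2^{o(k\log k)}+\mathrm{poly}(k)\|G\|$. This includes all powers of nowhere dense classes.
- The first term is $2^{O(k)}$ on powers of bounded expansion classes and on semi-ladder-free classes of bounded merge-width. It is $2^{O(\sqrt k)}$ on map graphs and on powers of planar graphs.
- Assume the Exponential Time Hypothesis (ETH). For every $f(k)=o(k\log k)$ there is a nowhere dense class of $K_{5,5}$-free graphs on which neither Dominating Set nor Distance-2 Independent Set can be solved in time $2^{f(k)}\|G\|^{O(1)}$.
- The general domination-type problems of [FPST] can be solved in time $2^{O(k\log k)}\|G\|$, in place of $2^{O(k^2\log k)}\|G\|$.

Earlier work is compared with these results at the end of Section 4. Constants hidden in $O$, $o$ and $\mathrm{poly}$ may depend on the class and on $r$.

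## 2 Complexity measures for bipartite graphs

A bipartite graph is a triple $H=(L,R,E)$ with $E\subseteq L\times R$. The two sides may overlap. A vertex $a\in L$ is *complete* to $B\subseteq R$ if $B\subseteq N(a)$. A set $A\subseteq L$ *dominates* $B$ if every vertex of $B$ has a neighbor in $A$. The *trace* of a vertex on a subset $X$ of the opposite side is its neighborhood in $X$.

**Semi-ladders and rank.** A *semi-ladder* of order $n$ consists of $a_1,\dots,a_n\in L$ and $b_1,\dots,b_n\in R$ such that $(a_i,b_j)\in E$ for $i>j$, and $(a_i,b_i)\notin E$ for all $i$. The *semi-ladder index* of $H$ is the largest order of a semi-ladder. For $B\subseteq R$, the *rank* $\mathrm{rk}(B)$ is the semi-ladder index of the subgraph induced by $L$ and $B$. Rank is monotone under inclusion.

**Lemma 1.** *Let $H$ have semi-ladder index at most $\ell$, and let $B\subseteq R$.*

1. *If $a\in L$ is not complete to $B$, then $\mathrm{rk}(B\cap N(a))<\mathrm{rk}(B)$.*
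2. *In polynomial time one can find a* basis *of $B$: a subset $B_0\subseteq B$ of size at most $\ell$ such that every vertex complete to $B_0$ is complete to $B$.*
3. *At most $(|B|+1)^\ell$ traces occur on $B$.*

*Proof.* For (1), a semi-ladder in $B\cap N(a)$ can be extended by $a$ and a non-neighbor of $a$ in $B$.

For (2), start with $B_0=\emptyset$. While some $a$ is complete to $B_0$ but not to $B$, add to $B_0$ a non-neighbor of $a$ in $B$. The chosen pairs form a semi-ladder.

For (3), two traces with a common basis contain each other. ∎

**Trace density.** The *trace density* of $H$ is the least $\rho\ge1$ such that at most $\rho|X|$ traces occur on $X$, for every nonempty subset $X$ of either side.

**Graph classes.** For a graph $G$ with vertex set $V$, let $\delta_r(G)=(V,V,\{(u,v):\mathrm{dist}(u,v)\le r\})$. The power $G^r$ joins distinct vertices at distance at most $r$. Two vertices *touch*, written $u\approx v$, if they are equal or adjacent.

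A class $\mathscr C$ is *semi-ladder-free* if the graphs $\delta_1(G)$, for $G\in\mathscr C$, have bounded semi-ladder index. It is *monadically dependent* if no first-order formula $\psi(x,y)$ defines all bipartite relations in vertex-colored graphs from $\mathscr C$. Here $\psi$ defines $\Gamma$ if there are vertices $x_s,y_t$ such that $\psi(x_s,y_t)$ holds exactly when $(s,t)\in\Gamma$.

Let $\pi_r(m)$ be the largest number of traces in $\delta_r(G)$ on a set of at most $m$ vertices, over all $G\in\mathscr C$. We use the following known results.

**Theorem 2.**

1. *Fixed powers of nowhere dense classes and the class of map graphs are semi-ladder-free and monadically dependent* [FPST, MS].
2. *If $\mathscr C$ is monadically dependent, then $\pi_r(m)=O(m^{1+\varepsilon})$ for every $\varepsilon>0$* [DMMPT].
3. *If $\mathscr C$ is a fixed power of a bounded expansion class* [RSS] *or has bounded merge-width* [BG, DT], *then it is monadically dependent and $\pi_r(m)=O(m)$.*

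Item 2, and the merge-width case of item 3, are stated in the literature for open neighborhoods. They apply to balls because both properties are preserved by taking $r$-th powers, and closed neighborhoods add at most $m$ traces. For the classes considered here, item 2 already follows from [DEM+].

Every map graph is induced in the square of a bipartite planar graph by one side of the bipartition [CGP]. Distances are halved in this passage, so $\pi_r(m)=O(m)$ for map graphs too.

## 3 Domination and independence problems

**Cores.** Following Dawar and Kreutzer [DK], call $W\subseteq B$ a *$k$-core* of $B\subseteq R$ if every set of at most $k$ vertices of $L$ that dominates $W$ also dominates $B$. The next theorem is proved in Section 5.

**Theorem 3.** *Let $\mathscr C$ be semi-ladder-free and monadically dependent, and let $r\ge1$. The graphs $\delta_r(G)$, for $G\in\mathscr C$, have bounded semi-ladder index. Given $G\in\mathscr C$ and $k$, a $k$-core of $V(G)$ in $\delta_r(G)$ of size $\mathrm{poly}(k)$ can be computed in time $\mathrm{poly}(k)\|G\|$.*

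A single core compresses both problems.

**Lemma 4.** *In the setting of Theorem 3, one can compute in time $\mathrm{poly}(k)\|G\|$ a set $S$ of $\mathrm{poly}(k)$ vertices and the graph $F=G^r[S]$, such that:*

- *$G$ has a distance-$r$ dominating set of size at most $k$ if and only if $F$ has a dominating set of size at most $k$;*
- *$G$ has a distance-$r$ independent set of size $k$ if and only if $F$ has an independent set of size $k$.*

*Solutions in $F$ are solutions in $G$.*

*Proof.* Let $W$ be the core. Obtain $S$ by adding to $W$ one representative vertex for each trace on $W$. Then $|S|=\mathrm{poly}(k)$ by Lemma 1(3). Breadth-first searches from $W$, a radix sort of the traces, and searches from $S$ yield $S$ and $F$ in the stated time.

In the rest of the proof, domination refers to $\delta_r(G)$. If at most $k$ vertices dominate $V(G)$, then their representatives dominate $W$, hence $V(G)$, hence $S$. Conversely, at most $k$ vertices that dominate $S$ dominate $W$, and hence $V(G)$.

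Let $X$ be a distance-$r$ independent set of size $k$, and suppose $x\in X\setminus W$. The set $X-x$ does not dominate $x$, so it fails to dominate some $w\in W$. Replacing $x$ by $w$ preserves independence and size. Repeating this moves $X$ into $W$. The converse is immediate. ∎

**Limits.** Section 6 proves the following lower bound.

**Theorem 5.** *Assume ETH, and let $f(k)=o(k\log k)$. There is a nowhere dense class of $K_{5,5}$-free graphs on which neither Dominating Set nor Distance-2 Independent Set can be solved in time $2^{f(k)}\|G\|^{O(1)}$.*

In particular, Dominating Set on $K_{5,5}$-free graphs admits no algorithm with running time $2^{o(k\log k)}\|G\|^{O(1)}$.

## 4 Algorithms

The first two algorithms work on explicitly given graphs with $n\ge k$ vertices, and will be run on the output of Lemma 4. Both use the estimate that there are at most
$$\binom{\tau+j-1}{j}\le\Big(e\big(1+\tfrac{\tau}{j}\big)\Big)^j\tag{1}$$
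multisets of $j$ objects chosen from $\tau$.

**Refinement for domination.**

**Theorem 6.** *Let $H=(L,R,E)$ have semi-ladder index at most $\ell$, where $\ell\ge1$, and trace density at most $\rho$. In time $(9\rho^2\ell^3)^{\ell k}\,n^{\ell+O(1)}$ one can find at most $k$ vertices that dominate $R$, or conclude that there are none.*

*Proof.* We may assume that $L\neq\emptyset$ and that no vertex is complete to $R$. For $D\subseteq L$, the *$D$-cells* are the classes of vertices of $R$ with equal traces on $D$. For $T\subseteq R$, the *$T$-types* are the classes of vertices of $L$ with equal traces on $T$.

A *state* consists of sets $D\subseteq L$ and $T,U\subseteq R$, and of $T$-types $A_1,\dots,A_k$, not necessarily distinct. It must satisfy:

> $(*)$ No vertex of $A_1\cup\dots\cup A_k$ is complete to a $D$-cell that meets $U$.

A *solution* of the state is a choice of $x_i\in A_i$ that dominates $U$. The initial state has $D=T=\emptyset$, $U=R$ and $A_i=L$ for all $i$.

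To solve a state, write $U=\{u_1,\dots,u_m\}$ and choose $x_i\in A_i$ arbitrarily. For $j=1,\dots,m$, we turn a choice dominating $u_1,\dots,u_{j-1}$ into one dominating $u_1,\dots,u_j$, as follows.

> **Test Step.** Find a neighbor $x_0$ of $u_j$ in $A_1\cup\dots\cup A_k$, and reject if there is none. Put $D'=D\cup\{x_0,x_1,\dots,x_k\}$. Obtain $T'$ by adding to $T$ a basis of every $D'$-cell.
>
> **Refinement Step.** Consider every multiset of $k$ $T'$-types that can be ordered so that $A'_i\subseteq A_i$ for all $i$, and fix one such order. Obtain $U'$ from $\{u_1,\dots,u_j\}$ by removing every $D'$-cell to which the vertices of some $A'_i$ are complete. Recursively solve the state $(D',T',U',A'_1,\dots,A'_k)$. If some call succeeds, its solution is the new choice. Otherwise reject.

Since $T'$ contains a basis of each $D'$-cell, either all vertices of a $T'$-type are complete to that cell or none is. Hence the new states satisfy $(*)$. Moreover, a solution of a new state dominates the removed cells, and therefore all of $u_1,\dots,u_j$. Conversely, suppose the current state has a solution. Its $T'$-types form one of the multisets considered, and a permutation of it solves the corresponding new state. So the algorithm is correct.

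Let the *height* of a state be the largest rank of a $D$-cell meeting $U$, or $0$ if $U=\emptyset$. By $(*)$ and Lemma 1(1), the height is positive when $U\ne\emptyset$. Suppose a $D'$-cell $C'$ contains some $u\in U'$, and let $C$ be the $D$-cell of $u$. Some $x_i$ with $0\le i\le k$ is adjacent to $u$, so $C'\subseteq C\cap N(x_i)$. By $(*)$ and Lemma 1(1), $\mathrm{rk}(C')<\mathrm{rk}(C)$. Thus the height drops in every recursive call, and the recursion has depth at most $\ell$.

Consequently $|D'|\le\ell(k+1)\le2\ell k$, and there are at most $2\rho\ell k$ $D'$-cells. Each of the at most $\ell$ levels adds at most $\ell$ vertices per cell to $T$, so $|T'|\le2\rho\ell^3k$. Hence there are at most $2\rho^2\ell^3k$ $T'$-types. By (1), a state makes at most $n(9\rho^2\ell^3)^k$ recursive calls, which gives the running time. ∎

**Refinement for independence.** Let $V_1,\dots,V_k$ be nonempty sets of vertices of a graph, called *lists*. A *transversal* is a choice of $x_i\in V_i$ in which no two of the $k$ entries touch. We use Haxell's theorem [Hax] in the following form. Section 7 recalls its proof in order to bound the running time.

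**Lemma 7.** *In time $2^kn^{O(1)}$ one can find either a transversal, or a nonempty $J\subseteq\{1,\dots,k\}$ and a vertex set $Z$ with $|Z|\le2|J|$ such that, for each $i\in J$, every vertex of $V_i$ touches a vertex of $Z\cap\bigcup_{i'\ne i}V_{i'}$.*

**Theorem 8.** *Let $F$ be a graph such that $\delta_1(F)$ has semi-ladder index at most $\ell$ and trace density at most $\rho$. In time $2^k(11\rho)^{\ell k}n^{O(1)}$ one can find an independent set of size $k$, or conclude that there is none.*

*Proof.* We search for a transversal, starting with $V_i=V(F)$ for all $i$. Ranks, traces and completeness refer to $\delta_1(F)$.

A vertex $z$ *splits* a family of lists if each list is contained in $N[z]$ or disjoint from it, and both cases occur. We maintain the invariant:

> $(\dagger)$ Every family of at least two distinct lists is split by some vertex.

In particular, any two lists are equal or disjoint. A recursive call has three steps.

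> **Pruning Step.** While some $v\in V_i$ is complete to some $V_{i'}$ with $i'\ne i$, delete $v$ from all lists equal to $V_i$. Reject if a list becomes empty.
>
> **Test Step.** Apply Lemma 7. If it finds a transversal, return it. Otherwise enlarge $J$ by all indices whose list equals $V_i$ for some $i\in J$. Cut each $V_i$, for $i\in J$, into *pieces* according to traces on $Z$.
>
> **Refinement Step.** For every multiset of $|J|$ pieces that can be ordered so that $V'_i\subseteq V_i$ for $i\in J$, fix one such order, replace these lists by the pieces, and recurse.

A pruned vertex $v$ lies in no transversal at a position whose list equals $V_i$, because some other position has a list to which $v$ is complete. Equal lists are interchangeable, so if a transversal exists, then one exists in some recursive call. Thus the algorithm is correct.

Pruning preserves $(\dagger)$, and so does refinement. Indeed, new lists that come from at least two distinct old lists are split by a vertex that splits those old lists. Distinct pieces of a single old list are split by a vertex of $Z$.

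Every piece $P\subseteq V_i$ has smaller rank than $V_i$. To see this, take $v\in P$. Lemma 7 and the Pruning Step give a vertex $z\in Z$ that touches $v$ and is not complete to $V_i$. Then $P\subseteq V_i\cap N[z]$, and Lemma 1(1) applies. Hence, with $j=|J|$, the potential $\sum_i\mathrm{rk}(V_i)$ drops by at least $j$. Initially it is at most $\ell k$.

It remains to count the pieces. Repeated use of $(\dagger)$ gives a set $X$ of at most $j-1$ vertices such that any two distinct lists indexed by $J$ are split by a vertex of $X$. Vertices in different pieces then have different traces on $X\cup Z$. So there are at most $3\rho j$ pieces, and by (1) at most $(11\rho)^j$ recursive calls. By induction on the potential, the recursion tree has at most $(11\rho)^{\ell k}$ leaves and depth at most $\ell k$. ∎

**Algorithmic consequences.** When a planar graph underlies the input, the compressed instance can be solved faster. The proof of the next lemma is in Section 7.

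**Lemma 9.** *Let $\mathscr C$ be the class of map graphs or a fixed power of the class of planar graphs. Let $G\in\mathscr C$ and $F=G^r[S]$, where $|S|=\mathrm{poly}(k)$. Given $F$ and $k$, in time $2^{O(\sqrt k)}$ one can either find a minimum dominating set and a maximum independent set of $F$, or conclude that $G$ has no distance-$r$ dominating set of size at most $k$.*

We can now prove the main result.

**Theorem 10.** *Let $\mathscr C$ be semi-ladder-free and monadically dependent, and let $r\ge1$. Distance-$r$ Dominating Set and Distance-$r$ Independent Set can be solved on $\mathscr C$ deterministically in time $T(k)+\mathrm{poly}(k)\|G\|$, where:*

- *(a) $T(k)=2^{o(k\log k)}$ in general;*
- *(b) $T(k)=2^{O(k)}$ if $\pi_r(m)=O(m)$;*
- *(c) $T(k)=2^{O(\sqrt k)}$ if $\mathscr C$ is the class of map graphs or a fixed power of the class of planar graphs.*

*Proof.* Compute $F=G^r[S]$ by Lemma 4. The graph $\delta_1(F)$ is an induced subgraph of $\delta_r(G)$, so its semi-ladder index is bounded by Theorem 3. Its trace density $\rho$ is at most $\max_{1\le m\le|S|}\pi_r(m)/m$. This is $k^{o(1)}$ by Theorem 2(2), and $O(1)$ in case (b). Theorems 6 and 8 take time $(2\rho)^{O(k)}$, which proves (a) and (b).

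For (c), domination follows from Lemma 9. For independence, first build a distance-$r$ independent set greedily, using at most $k$ breadth-first searches. If it reaches size $k$, we are done. Otherwise it is maximal, hence distance-$r$ dominating, and Lemma 9 returns a maximum independent set of $F$. ∎

Part (a) is tight in the sense of Theorem 5. Under ETH, parts (b) and (c) are tight for $r=1$, by the standard lower bounds for bounded-degree and planar graphs [CFK+, Chapter 14].

A *domination-type problem* of size $k$ and radius $r$ asks whether $G\models\exists\bar x\,\forall\bar y\,\varphi$. Here $\varphi$ is a positive Boolean combination of $k$ atoms $\mathrm{dist}(x_i,y_j)\le q$ with $q\le r$. For these problems, plain branching in the style of [Gui] improves the bound of [FPST].

**Theorem 11.** *Suppose that $\delta_q(G)$ has semi-ladder index at most $\ell$ for all $G\in\mathscr C$ and $q\le r$. Then domination-type problems of size $k$ and radius $r$ can be solved on $\mathscr C$ in time $2^{O(k\log k)}\|G\|$.*

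*Proof.* We may assume $|\bar x|,|\bar y|\le k$. For each atom $\alpha$, say $\mathrm{dist}(x_i,y_j)\le q$, keep a set $B_\alpha$, initially empty. Call $\bar a$ *consistent* if, for every such atom, $a_i$ is within distance $q$ of all of $B_\alpha$. These conditions concern one entry at a time, so breadth-first searches find a consistent tuple $\bar a$ if there is one. If there is none, abandon the branch.

By Lemma 1(3), only $\mathrm{poly}(k)$ vectors of distances to $\bar a$, truncated at $r$, occur in $G$. We try all $|\bar y|$-tuples of such vectors. This either confirms that $\bar a$ is a solution or finds $\bar b$ with $\neg\varphi(\bar a,\bar b)$.

In the latter case, branch over the atoms $\alpha$ that are false at $(\bar a,\bar b)$, adding the entry $b_j$ named in $\alpha$ to $B_\alpha$. Since $\varphi$ is positive, every consistent solution stays consistent in some branch. Along a branch, the pairs $(a_i,b_j)$ recorded for one atom form a semi-ladder. So the search tree has depth at most $\ell k$ and degree at most $k$. ∎

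**Discussion of related results.** On semi-ladder-free inputs, Guillemot [Gui] gave a $k^{O(\ell k)}$ algorithm and a polynomial kernel for Set Cover. Dreier, Mählmann and Siebertz [DMS] showed that Independent Set is fixed-parameter tractable there. On the classes of Theorem 10, polynomial kernels for Dominating Set and Independent Set are due to [DMM+], and the first assertion of Theorem 3 follows from Mählmann and Siebertz [MS]. The new content of Theorem 3 is its linear running time.

Cheng, Mock and Rossmanith [CMR] extended progressive exploration to classes that exclude co-matchings and double-ladders. On nowhere dense and biclique-free classes they solve Dominating Set in time $O(\|G\|)+k^{O(1)}|V(G)|+k^{O(k)}$. Theorem 10 improves the last term in the first case, and Theorem 5 shows that it is optimal in the second. Our upper bounds do not cover their classes with long ladders, nor monadically dependent classes with long semi-ladders.

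For nowhere dense and bounded expansion classes themselves, the functions $T(k)$ in (a) and (b) follow from known kernels [DDF+, EGK+, PS], with an additive polynomial in $\|G\|$. On these classes our contributions are the linear dependence on $\|G\|$ and the lower bound. Those kernels need the sparse graph as input, so they do not apply directly to its powers. To our knowledge, (a) is the first bound below $k^{\Theta(k)}$ for powers of arbitrary nowhere dense classes.

Demaine, Fomin, Hajiaghayi and Thilikos [DFHT] obtained the dependence $2^{O(\sqrt k)}$ for domination in map graphs, using a planar representation. Part (c) needs no representation and is linear in $\|G\|$. Finally, Dominating Set has a $2^{O(k)}$ algorithm on graphs of bounded degeneracy [JLR+]. Theorem 5 shows that this does not extend to nowhere dense classes.

The argument of Theorem 6 uses iterative compression, which is due to Reed, Smith and Vetta [RSV]. Sources for the ideas in Sections 5 and 6 are named there.

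## 5 Domination cores in linear time

This section proves Theorem 3. Fix $\mathscr C$ and $r$ as in its statement, and let $\ell_1$ bound the semi-ladder index of $\delta_1(G)$ for $G\in\mathscr C$. The main task is to find, in linear time, all vertices within distance $r$ of *every* vertex of a given set.

**Certificates.** For $U\subseteq V(G)$, let $U^*$ be the set of vertices touching all of $U$. It can be computed in linear time by counting neighbors in $U$. For $0\le i<r$, say that $(U,i)$ *certifies* a pair $(a,b)$ if
$$\mathrm{dist}(a,U^{**})\le i\qquad\text{and}\qquad\mathrm{dist}(b,U^*)\le r-1-i.$$
Every vertex of $U^{**}$ touches every vertex of $U^*$, so a certified pair is at distance at most $r$.

A *walk* is a sequence $p^0\approx p^1\approx\dots\approx p^r$. The patterns excluded in the next proof are versions of the star and clique crossings of [DEM+, MS].

**Lemma 12.** *There is a constant $n_0$ with the following property. Let $G\in\mathscr C$, let $a_1,\dots,a_{n_0},b_1,\dots,b_{n_0}$ be vertices, and for all $s>t$ let $p_{st}$ be a walk from $a_s$ to $b_t$. Then there are $m$, $i$ and $U\subseteq\{p^i_{st}:t<s<m\}$ such that $(U,i)$ certifies $(a_m,b_m)$.*

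*Proof.* By Ramsey's theorem, we may pass to a subsequence, renumbered $1,\dots,n$, in which the truth of
$$p^i_{st}\approx p^{i+1}_{s't'}\tag{2}$$
depends only on $i$ and on the order type of $(s,t,s',t')$, including equalities. By the choice of $n_0$, we can make $n$ any prescribed constant.

*Swapping.* Consider an order type in which $\lambda\in\{s,t\}$ and $\mu\in\{s',t'\}$ are consecutive, and differ from each other and from the other two indices. We claim that swapping their order does not change the truth of (2).

Fix the other two indices so that $\lambda$ and $\mu$ can range over an interval of $2\ell_1+2$ integers. Write the two vertices in (2) as $x_\lambda$ and $y_\mu$. Suppose (2) held for $\lambda>\mu$ but not for $\lambda<\mu$. Then the pairs $(x_\lambda,y_{\lambda+1})$, for every second $\lambda$, would form a semi-ladder of order $\ell_1+1$. The opposite case is symmetric.

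*Claim. For some $i$, (2) holds whenever $t<s<t'<s'$.*

Suppose not. Restrict $s,s'$ to the upper half of $\{1,\dots,n\}$ and $t,t'$ to the lower half. If (2) held for some $s\ne s'$ and $t\ne t'$, swapping would give it for $t<t'<s<s'$, and then for $t<s<t'<s'$. Hence (2) requires $s=s'$ or $t=t'$. It always holds when both equalities do.

Call $i$ a *row step* if (2) holds for some $s=s'$ and $t\ne t'$. By swapping, it then holds whenever $s=s'$. Define *column steps* in the same way for $t=t'$. Since $p^0_{st}=a_s$ and $p^r_{st}=b_t$, step $0$ is a row step and step $r-1$ is a column step. Let $j$ be the first column step, and let $i$ be the last row step with $i\le j$.

Fix $s_0$ in the upper half and $t_0$ in the lower half. Let $\Gamma$ be any relation between the remaining upper and lower indices. For each $q$, introduce the color $P_q=\{p^q_{st}:(s,t)\in\Gamma\}$. Put $x_s=p^i_{st_0}$.

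- If $i=j$, put $y_t=p^i_{s_0t}$. For $(s',t')\in\Gamma$, the vertex $p^{i+1}_{s't'}$ touches $x_s$ exactly when $s'=s$, and touches $y_t$ exactly when $t'=t$. So $(s,t)\in\Gamma$ if and only if some vertex of $P_{i+1}$ touches both $x_s$ and $y_t$.
- If $i<j$, put $y_t=p^{j+1}_{s_0t}$. At step $i$, (2) means $s=s'$. At step $j$, it means $t=t'$. At the steps in between, it means both. So $(s,t)\in\Gamma$ if and only if there are $z_q\in P_q$ with $x_s\approx z_{i+1}\approx\dots\approx z_j\approx y_t$.

Thus one formula, from a finite list depending only on $r$, defines every such $\Gamma$. For large $n$ this contradicts monadic dependence, and the claim follows.

Fix $i$ as in the claim. For $m\ge2$, let $U_m=\{p^i_{t+1,t}:1\le t\le m-2\}$. Suppose that for each $m=2,\dots,\ell_1+2$, some $v_m\in U_m^*$ does not touch $p^i_{m,m-1}$. The pairs $(v_m,p^i_{m,m-1})$ would then form a semi-ladder of order $\ell_1+1$. Hence $p^i_{m,m-1}\in U_m^{**}$ for some $m\le\ell_1+2$.

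By the claim, $p^{i+1}_{m+1,m}\in U_m^*$. The first of these two vertices is within distance $i$ of $a_m$. The second is within distance $r-1-i$ of $b_m$. So $(U_m,i)$ certifies $(a_m,b_m)$. ∎

In particular, $\delta_r(G)$ has no semi-ladder of order $n_0$. This is the first assertion of Theorem 3. From now on, let $\ell$ bound the semi-ladder index of $\delta_r(G)$.

**Lemma 13.** *Given $G\in\mathscr C$ and $B\subseteq V(G)$, the set of vertices complete to $B$ in $\delta_r(G)$ can be computed in time $O(\|G\|)$.*

*Proof.* We maintain a superset $X$ of the answer, initially $V(G)$, and a set $Q$, initially empty. In each round, look for a pair $(a,b)\in X\times B$ that is certified by no $(U,i)$ with $U\subseteq Q$. If there is none, $X$ is the answer. Otherwise run a breadth-first search from $a$.

- If some $b'\in B$ is at distance greater than $r$ from $a$, intersect $X$ with the ball of radius $r$ around $b'$.
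- Otherwise record $(a,b)$ as the next pair $(a_m,b_m)$. For each $t<m$, add to $Q$ the vertices of a walk from $a_m$ to $b_t$.

The pairs $(a,b')$ from rounds of the first kind form a semi-ladder, so there are at most $\ell$ such rounds. By Lemma 12, there are fewer than $n_0$ rounds of the second kind.

Hence $|Q|$ is bounded, and so is the number of certificates $(U,i)$. For each certificate, find in linear time the vertices that satisfy each of its two distance conditions. This partitions $X$ and $B$ into boundedly many classes, and an uncertified pair is found by comparing classes. ∎

**Core Algorithm.** We work in $\delta_r(G)$. The algorithm is a recursive version of the Semi-ladder Algorithm of [FPST], with greedy candidates. To compute a $k$-core of $B$, use Lemma 13 to find the set $A$ of vertices that are *not* complete to $B$. Set $W=\emptyset$ and repeat the following steps.

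> **Candidate Step.** Try to dominate $W$ by a set $Y\subseteq A$, each time choosing a vertex that dominates the most remaining vertices of $W$. Allow $\lfloor k\ln|W|\rfloor+1$ choices, and take $Y=\emptyset$ if $W=\emptyset$. If this fails, return $W$.
>
> **Witness Step.** If $Y$ does not dominate some $b\in B$, add $b$ to $W$. Otherwise, recursively compute $k$-cores of the sets $B\cap N(y)$, for $y\in Y$, and return their union.

*Proof of Theorem 3.* Suppose $k$ vertices of $A$ dominate $W$. Then each greedy choice dominates at least a $1/k$ fraction of what remains, and the Candidate Step succeeds. So if it fails, any set of at most $k$ vertices dominating $W$ contains a vertex complete to $B$, and $W$ is a $k$-core of $B$. In the recursive case, the sets $B\cap N(y)$ cover $B$, so the union of their cores is a core of $B$. The recursion has depth at most $\ell$ by Lemma 1(1).

We next bound the number of rounds in one call, as in [FPST]. Consider sets $Y_1,\dots,Y_m$ of size at most $K$ and vertices $b_1,\dots,b_m\in B$, such that $Y_s$ dominates $b_1,\dots,b_{s-1}$ but not $b_s$. We claim that
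$$m\le1+K+\dots+K^{\mathrm{rk}(B)}.$$
Indeed, if $m\ge2$, some $y\in Y_m$ dominates at least $(m-1)/K$ of the earlier vertices, and does not dominate $b_m$. These vertices and their sets form a sequence of the same kind in $B\cap N(y)$. This set has smaller rank, so induction applies.

If $m$ witnesses are added in a call, we may take $K=2+k\ln m$. This gives $m\le2(2+k\ln m)^\ell$, so $m\le\mathrm{poly}(k)$. Thus each call has $\mathrm{poly}(k)$ rounds and $\mathrm{poly}(k)$ children. A round needs breadth-first searches from $W$ and $Y$, and $\mathrm{poly}(k)|V(G)|$ further work. The bounds on size and time follow. ∎

## 6 Lower bounds for domination and independence

We reduce from Vertex Cover and Independent Set on $N$-vertex graphs of maximum degree $3$ without isolated vertices. Under ETH, there is $c>0$ such that neither problem can be solved in time $O(2^{cN})$ [IPZ, JS].

The reduction lowers the parameter by selecting vertices in bundles. Merging sets to lower the solution size is a familiar device for Set Cover [CDL+]. Here the bundles must also keep the graph nowhere dense. For this we use a constructive version of the Erdős–Hajnal hypergraphs of large girth and small independence number [EH].

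**Bundles.** Let $F$ be a graph and let $\mathcal B$ be a family of vertex sets, called *bundles*. Obtain $F^+$ from $F$ by adding one vertex for each bundle, adjacent to its members.

**Lemma 14.** *For every $\eta\in(0,1)$ there is $\gamma>0$ with the following property. Let $F$ have $N$ vertices and maximum degree at most $3$, and let $g,s\ge1$ be integers with $gs\le\gamma\log N$. In time $2^{O(\sqrt N)}$ one can compute at most $N^2$ bundles of size $s$ such that:*

1. *no cycle of length at most $g$ in $F^+$ passes through a bundle;*
2. *every subset of $V(F)$ that contains no bundle has at most $\eta N+\sqrt N$ vertices.*

*Proof.* Put $M=\lfloor\sqrt N\rfloor$, $p=(\eta/2)^s$ and $\Delta=\lceil4s/(\eta p)\rceil$. Since $\Delta=2^{O(s)}$, a small enough $\gamma$ ensures that
$$s(\Delta+3)^{g+1}\le\eta M/4.$$
Split $V(F)$ into blocks of size $M$, leaving out fewer than $M$ vertices, and process the blocks in turn.

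A subset of the current block is *bad* if it has at least $\eta M$ vertices and contains no bundle. An $s$-tuple from the block is *admissible* if its entries are pairwise at distance greater than $g$ in the current graph $F^+$, and each entry lies in fewer than $\Delta$ bundles. While bad sets exist, add as a bundle an admissible tuple contained in the most bad sets. This preserves property 1 and keeps the degrees of $F^+$ at most $\Delta+3$.

Suppose that fewer than $M/p$ bundles have been added in this block. Then at most $sM/(p\Delta)\le\eta M/4$ of its vertices lie in $\Delta$ bundles. Also, any $s$ balls of radius $g$ contain at most $\eta M/4$ vertices in total. Choosing entries one by one, we find at least $(\eta M/2)^s=pM^s$ admissible tuples in each bad set. By averaging, some admissible tuple lies in at least a $p$-fraction of the bad sets.

Since $2^M(1-p)^{M/p}<1$, no bad set remains after $\lceil M/p\rceil$ additions. This gives property 2. There are at most $N\Delta\le N^2$ bundles, and exhaustive search takes time $2^MM^sN^{O(1)}$ per addition. ∎

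*Proof of Theorem 5.* Fix $\eta$ so small that, for large $N$, an $N$-element set has at most $2^{cN/2}$ subsets of size at most $\eta N+\sqrt N$. Call such subsets *small*. Take $\gamma$ from Lemma 14.

Let $F$ be an input graph with target size $\kappa\le N$. For an integer $g$ with $6\le g\le\gamma\log N$, put $s=\lfloor\gamma\log N/g\rfloor$ and compute the bundles $\mathcal B$. Removing bundles greedily shows that

> $(\ddagger)$ every subset of $V(F)$ is a disjoint union of bundles and one small set.

Let $I$ be the bipartite graph on $\mathcal B$ and $E(F)$ in which a bundle is adjacent to the edges it meets.

*Domination.* For each small set $X_0$ with $|X_0|\le\kappa$, put $k=\lfloor(\kappa-|X_0|)/s\rfloor$. Delete from $I$ the elements of $E(F)$ that meet $X_0$. Discard $X_0$ if a remaining element of $E(F)$ has no neighbor in $I$. Otherwise add a vertex $z$ adjacent to all bundles, and a leaf $z'$ adjacent to $z$.

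A minimum dominating set of this graph can be taken to consist of $z$ and bundles. So one of size at most $k+1$ exists exactly when at most $k$ bundles meet all remaining edges of $F$. Together with $X_0$, such bundles give a vertex cover of size at most $\kappa$. Conversely, by $(\ddagger)$, a vertex cover of size at most $\kappa$ makes one of the instances positive.

*Independence.* For each small independent set $X_0$ with $|X_0|\le\kappa$, put $k=\lceil(\kappa-|X_0|)/s\rceil$. Delete from $I$ the bundles that meet $N_F[X_0]$. Add a vertex $z$ adjacent to all of $E(F)$, and a leaf $z'$ adjacent to $z$.

The vertices that are not bundles are pairwise within distance $2$, and $z'$ is at distance $3$ from each bundle. So a distance-2 independent set of size $k+1$ exists exactly when there are $k$ bundles, no two of which meet a common edge. Such bundles are disjoint, because $F$ has no isolated vertices. Each is independent in $F$, by property 1. Together with $X_0$, they form an independent set of size at least $\kappa$. The converse again follows from $(\ddagger)$.

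*The class.* All parameters produced are at most
$$K(N,g)=2gN/(\gamma\log N)+2.$$
We may assume that $f$ is nondecreasing. For each fixed $g$ we have $f(\lceil K(N,g)\rceil)=o(N)$. Hence there is an integer function $g_0(N)\to\infty$ such that $6\le g_0(N)\le\gamma\log N$ for large $N$, and $f(\lceil K(N,g_0(N))\rceil)=o(N)$. Let $\mathscr C$ consist of all graphs produced above for large $N$ and $g\ge g_0(N)$.

We first show that the corresponding graphs $F^+$ form a nowhere dense class. Suppose $F^+$ contains a subdivision of $K_5$ whose paths have length at most $q$, where $3q\le g$. Each of its vertices lies on a cycle of length at most $3q$. By property 1 the subdivision lies in $F$, which is impossible in maximum degree $3$. For fixed $q$, only finitely many of the graphs have $g<3q$. So for every $q$, some clique is excluded from all of them as a subdivision with paths of length at most $q$. This characterizes nowhere denseness [NO].

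The graph $I$ is a depth-1 minor of the lexicographic product of $F^+$ with $K_3$: represent each $uv\in E(F)$ by a private copy of $u$ and a private copy of $v$. Nowhere denseness is preserved by this product, by depth-1 minors, and by adding two vertices [NO]. Hence $\mathscr C$ is nowhere dense.

Next, suppose distinct bundles $A$ and $A'$ have four common neighbors in $I$. As degrees in $F$ are at most $3$, two of these edges contain distinct vertices $u,u'\in A$. Both $u$ and $u'$ are within distance $2$ of the vertex $A'$ in $F^+$ with the vertex $A$ deleted. This gives a cycle of length at most $6$ through $A$, a contradiction. Each graph in $\mathscr C$ is bipartite and has one additional vertex on each side of $I$, so it is $K_{5,5}$-free.

*The contradiction.* Suppose either problem has an algorithm on $\mathscr C$ with running time $2^{f(k)}\|G\|^{O(1)}$. The function $g_0$ need not be computable, so we try $g=\lfloor\gamma\log N\rfloor,\dots,6$ in decreasing order. For each $g$, run the reduction and the assumed algorithm on all resulting instances, aborting after $2^{3cN/4}$ steps in total. Output the verdict of the first run that finishes.

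The run for $g=g_0(N)$ takes $2^{cN/2+o(N)}$ steps, so it finishes when $N$ is large. The first run to finish therefore has $g\ge g_0(N)$. Its instances lie in $\mathscr C$, so its verdict is correct. The total time is $O(2^{cN})$, contradicting ETH. ∎

## 7 Omitted proofs

*Proof of Lemma 7.* This is Haxell's alternating-tree argument. We work with pairs $(i,v)$, where $v\in V_i$. Two pairs *conflict* if their indices differ and their vertices touch. Let $M$ be a conflict-free set of pairs with distinct indices that misses an index $i_0$. We either extend $M$ to $i_0$, possibly changing its vertices, or find $J$ and $Z$. Doing this at most $k$ times proves the lemma.

We maintain a sequence of pairs $p_1,\dots,p_m$, initially empty. Let $Y_t$ be the set of members of $M$ that conflict with $p_t$. Let $J_t$ consist of $i_0$ and the indices in $Y_1\cup\dots\cup Y_t$. The invariant is:

- $p_t$ has its index in $J_{t-1}$;
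- $p_t$ conflicts with no earlier $p_{t'}$ and with no member of an earlier $Y_{t'}$;
- $Y_t\ne\emptyset$ for $t<m$.

In particular, the sets $Y_t$ are disjoint.

If $m=0$ or $Y_m\ne\emptyset$, look for a pair $p_{m+1}$ that keeps the invariant, and append it. If there is none, output $J=J_m$ and the set $Z$ of vertices in the pairs $p_t$ and in the sets $Y_t$. The absence of $p_{m+1}$ is exactly the required property, and $|Z|\le m+\sum_t|Y_t|\le2(|J|-1)$.

Now suppose $Y_m=\emptyset$. If $p_m$ has index $i_0$, add it to $M$ and stop. Otherwise $p_m$ has the same index as some $y\in Y_t$ with $t<m$. Replace $y$ by $p_m$ in $M$, and truncate the sequence after $p_t$. The set $Y_t$ loses $y$, the earlier sets do not change, and the invariant holds.

Each step that does not terminate decreases $(|Y_1|,\dots,|Y_m|,\infty)$ lexicographically. The finite entries sum to at most $k-1$, and all but the last are positive. There are at most $2^k$ such vectors, so there are at most $2^k$ steps. ∎

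*Proof of Lemma 9.* There are a constant $q$ and a planar graph $P$ with the following properties. The set $V(G)$ is a dominating set of $P$, and for $u,v\in V(G)$ we have $\mathrm{dist}_G(u,v)\le r$ exactly when $\mathrm{dist}_P(u,v)\le q$. For powers, take the root. For map graphs, take the bipartite planar graph of [CGP] without its isolated auxiliary vertices. The graph $P$ is used only in the analysis.

Suppose $G$ has a distance-$r$ dominating set of size at most $k$. This set is distance-$(q+1)$ dominating in $P$, so $P$ has treewidth $O(\sqrt k)$ [DFHT]. Make a tree decomposition of $P$ subcubic, give each vertex of $S$ a private leaf whose bag contains it, and prune the other leaves. Each edge of the resulting tree splits $S$ into parts $X$ and $Y$. Some bag $Z$, of size $O(\sqrt k)$, meets all paths between $X$ and $Y$ in $P$.

The neighborhood in $Y$ of a vertex $u\in X$, in the graph $F$, is thus determined by the distances from $u$ to $Z$ in $P$, truncated at $q$. Only $O(|Z|)$ such vectors occur. To see this, attach a pendant path of length $q$ to each vertex of $Z$, and apply Theorem 2(3) for planar graphs to the $(q+1)|Z|$ vertices of these paths. Hence $F$ has rank-width at most some $w=O(\sqrt k)$.

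The algorithm of Oum and Seymour [OS] takes time $2^{O(w)}|S|^{O(1)}$. It either finds a rank decomposition of width at most $3w+1$, or shows that the rank-width exceeds $w$. In the latter case, $G$ has no distance-$r$ dominating set of size at most $k$.

In the former case, the rows of each cut matrix are determined by at most $3w+1$ columns. So there are at most $\pi_r(3w+1)=O(\sqrt k)$ distinct rows, and $2^{O(\sqrt k)}$ unions of rows. In other words, the decomposition has Boolean-width $O(\sqrt k)$. Given a decomposition of Boolean-width $b$, a minimum dominating set and a maximum independent set can be found in time $2^{O(b)}|S|^{O(1)}$ [BTV]. ∎
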